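\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \P {\mathcal P}
\def \ep {\epsilon}

\begin{document}

\title[A short proof of a criterion for chaos]
{A short proof of a criterion under which a transitive system is chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a dynamical system without isolated points whose product
with one of its own subsystems is transitive. Akin, Glasner, Huang, Shao
and Ye proved that $(X,T)$ is densely uniformly chaotic. We give a short,
self-contained proof of this criterion, in its stronger form involving
Kronecker sets. The chaotic set is the range of a generic continuous map
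from a countable disjoint union of Cantor sets into $X$, and the only tool
is Baire's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Following Li and Yorke \cite{LY}, one calls a system chaotic when it has an
uncountable set in which any two distinct points are proximal but not
asymptotic. Several familiar properties force this behavior: weak mixing
\cite{I}, Devaney chaos and scattering \cite{HY}, and positive entropy
\cite{BGKM}. The survey \cite{LiYe} describes these developments.

Akin, Glasner, Huang, Shao and Ye \cite{AGHSY} traced the first three of
these implications to a single criterion. If $X$ has no isolated points and
$X\times Y$ is transitive for some subsystem $Y\subset X$, then $X$ has a
dense \emph{uniformly chaotic} subset. They gave two proofs. Both find
proximal tuples by an induction on hitting times, and then have to pass from
tuples to Cantor sets. The first proof (their Theorems 2.6 and 3.1) does
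this with a filter of return times and a recursive construction of nested
open sets. The second (their Theorem 4.9) gives a stronger conclusion, but
quotes the Kuratowski--Mycielski theorem \cite{M,K} in Akin's hyperspace
form \cite{Ak}. The later treatment of the fixed point case by Li, L\"u and
Xiao \cite{LLX} also rests on that theorem.

\medskip

We prove the stronger conclusion with none of these steps. We let $T$ act by
composition on the space of continuous maps
$f:\N\times\{0,1\}^{\N}\to X$, and show that a generic $f$ is recurrent and
that its orbit accumulates on every continuous map into $Y$. The range of
$f$ is then the required set. Two things keep the argument short. First, all
the dynamical density statements come from one dense orbit in $X\times Y$.
Second, because the domain is not compact, a single map $f$ supplies the
whole increasing sequence of Cantor sets and the density of their union.

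Several ingredients are borrowed. The closest precedent for the method is
the work of Akin, Auslander and Nagar \cite{AAN}. They study the induced
system on maps from a Cantor set to $X$, approximate by step maps, and
identify its transitive points with parametrized Kronecker sets. That system
is transitive only when $X$ is weakly mixing, which is the case $Y=X$ of the
criterion. Producing Kronecker sets by category in a function space goes
back to Kaufman \cite{Kau}, and generic injectivity is classical in
dimension theory \cite[Chapter V]{HW}. The observation that finitely many
iterates of a transitive point can be steered together is used in
\cite{HY,AGHSY}. What we add is the combination described in the previous
paragraph.

\medskip

Section 1 fixes the terminology and contains two elementary lemmas on maps.
In Section 2 we show that over a transitive system the generic map is
recurrent. In Section 3 we prove the criterion and record some of its
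consequences. No result from the papers cited above is used in the proofs.

\section{Preliminary definitions and results}

\subsection{Transitive systems}

We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. A \emph{topological
dynamical system} (TDS) $(X,T)$ consists of a nonempty compact metric space
$(X,d)$ and a continuous map $T:X\to X$. A \emph{subsystem} is a nonempty
closed set $Y\subset X$ with $TY\subset Y$. For a continuous self-map $T$ of
any metric space, $\omega(p)$ denotes the closed set of limits of sequences
$T^{k_j}p$ with $k_j\nearrow\infty$. The point $p$ is \emph{recurrent} if
$p\in\omega(p)$. A property of points in a complete metric space is
\emph{generic} if it holds on a dense $G_\delta$ set. By Baire's theorem,
countably many generic properties hold simultaneously on such a set.

A TDS is \emph{transitive} if $\bigcup_{k\ge 0}T^{-k}U$ is dense for every
nonempty open $U$. Intersecting these sets over a countable base gives a
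point with dense orbit. Put $X_{tr}=\{x:\omega(x)=X\}$. This is a $G_\delta$
set, being the intersection of the sets $\bigcup_{k\ge n}T^{-k}U$ over
$n\in\N$ and nonempty basic $U$. If $X$ has no isolated points and $x$ has a
dense orbit, then deleting finitely many points leaves the orbit dense, so
the whole orbit lies in $X_{tr}$.

\subsection{Uniform chaos}

The following notions are those of \cite{AGHSY}.

\begin{de}
Let $(X,T)$ be a TDS and $A\subset X$.
\begin{enumerate}
\item $A$ is \emph{rigid} if $T^{k_j}\to\mathrm{id}$ pointwise on $A$ for
some $k_j\nearrow\infty$, and \emph{uniformly rigid} if the convergence can
be made uniform.
\item $A$ is \emph{uniformly proximal} if
$\inf_k\operatorname{diam}T^kA=0$, and \emph{proximal} if its finite subsets
are uniformly proximal.
\item $A$ is \emph{uniformly chaotic} if it is rigid and proximal, and is
the union of an increasing sequence of uniformly rigid, uniformly proximal
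Cantor sets. If such a set is dense, $(X,T)$ is \emph{densely uniformly
chaotic}.
\item A Cantor set $A$ is a \emph{Kronecker set for} a closed set
$Y\subset X$ if every continuous map $A\to Y$ is a uniform limit of maps
$T^k|_A$ with $k\ge 1$.
\end{enumerate}
\end{de}

Two distinct points of a uniformly chaotic set form a pair which is both
proximal and recurrent. So a system containing such a set is \emph{strongly
Li--Yorke chaotic}, that is, it has an uncountable set consisting of such
pairs.

\subsection{The space of maps}

Let
$$
\Omega=\N\times\{0,1\}^{\N},\qquad
\Omega_N=\{1,\dots,N\}\times\{0,1\}^{\N}.
$$
Each $\Omega_N$ is a Cantor set which is open in $\Omega$. A \emph{cylinder}
is a set $\{i\}\times[w]$, where $[w]$ consists of the sequences beginning
with the finite word $w$. Let $\P_n$ be the finite clopen partition of
$\Omega$ into $\Omega\setminus\Omega_n$ and the cylinders $\{i\}\times[w]$
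with $i\le n$ and $|w|=n$. A \emph{step map} is a map on $\Omega$ which, for
some $n$, is constant on each member of $\P_n$.

For a compact metric space $Z$, let $M(Z)$ be the space of continuous maps
$\Omega\to Z$, with the complete metric
$$
\rho(f,g)=\sum_{N\ge1}2^{-N}\max_{s\in\Omega_N}d(f(s),g(s)).
$$
Convergence in $M(Z)$ means uniform convergence on each $\Omega_N$.

\begin{lem}\label{step}
If $D$ is dense in $Z$, then the step maps with values in $D$ are dense in
$M(Z)$. In particular $M(Z)$ is separable.
\end{lem}

\begin{proof}
Given $f$, $N$ and $\ep>0$, uniform continuity gives $n\ge N$ such that $f$
varies by less than $\ep$ on each member of $\P_n$ inside $\Omega_N$. On
each $A\in\P_n$ let $g$ be a constant from $D$ lying within $\ep$ of a point
of $f(A)$. Then $g$ is within $2\ep$ of $f$ on $\Omega_N$. For countable $D$
there are only countably many step maps into $D$.
\end{proof}

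\begin{lem}\label{inj}
If $X$ has no isolated points, then a generic $f\in M(X)$ is injective and
has dense range.
\end{lem}

\begin{proof}
For disjoint cylinders $A,B$, and for $U\ne\emptyset$ in a countable base of
$X$, consider the open sets
$$
\{f: f(A)\cap f(B)=\emptyset\}\quad\text{and}\quad
\{f: f(\Omega)\cap U\neq\emptyset\}.
$$
The first is dense: given a step map $f$, change it on $A$ only, moving each
of its finitely many values there slightly so as to avoid the finite set
$f(B)$. The second is dense: give $f$ a constant value in $U$ outside
$\Omega_N$, with $N$ large. A map lying in all of these countably many sets
is injective and has dense range.
\end{proof}

\section{Transitivity implies generic recurrence}

Let $(X,T)$ be a TDS. Then $T$ acts continuously on $M(X)$ by
$Tf=T\circ f$. For a step map $m:\Omega\to\Z_+$ define
$$
\phi_m:X\to M(X),\qquad \phi_m(p)(s)=T^{m(s)}p .
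$$
As $m$ varies, $\phi_m(p)$ runs through all the step maps with values in the
orbit of $p$. Each $\phi_m$ is continuous and commutes with $T$, so
$T^{k_j}x\to p$ implies $T^{k_j}\phi_m(x)\to\phi_m(p)$. Hence
\begin{equation}\label{key}
\phi_m(p)\in\omega(\phi_m(x))
\qquad\text{for all } x\in X_{tr},\ p\in X .
\end{equation}
We use this twice: now with $p=x$, and in the next section with $p\in Y$.

\begin{thm}\label{rec}
If $(X,T)$ is transitive and has no isolated points, then a generic
$f\in M(X)$ is recurrent and satisfies $f(\Omega)\subset X_{tr}$.
\end{thm}

\begin{proof}
Write $X_{tr}=\bigcap_n O_n$ with $O_n$ open and decreasing. The maps in
question form the $G_\delta$ set
$$
\bigcap_{n\ge1}\ \bigcup_{k\ge n}
\{f:\rho(T^kf,f)<1/n\ \text{ and }\ f(\Omega_n)\subset O_n\}.
$$
Fix $x\in X_{tr}$. Every $\phi_m(x)$ takes values in $X_{tr}$ and is
recurrent by \eqref{key}. These maps are dense by Lemma \ref{step}.
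\end{proof}

\section{The criterion for chaos and its consequences}

\subsection{The criterion}

The next theorem contains Theorems 3.1 and 4.9 of \cite{AGHSY}.

\begin{thm}[The criterion for chaos]\label{main}
Let $(X,T)$ be a transitive TDS without isolated points, and let $Y$ be a
subsystem such that $(X\times Y,T\times T)$ is transitive. Then there are
Cantor sets $C_1\subset C_2\subset\cdots$, whose union $K$ is dense in $X$
and contained in $X_{tr}$, with the following properties.
\begin{enumerate}
\item There is a sequence $k_j\nearrow\infty$ such that
$T^{k_j}\to\mathrm{id}$ uniformly on each $C_N$.
\item For every map $h:K\to Y$ which is continuous on each $C_N$, there is a
sequence $l_j\nearrow\infty$ such that $T^{l_j}\to h$ uniformly on each
$C_N$.
\end{enumerate}
In particular each $C_N$ is a Kronecker set for $Y$, and $(X,T)$ is densely
uniformly chaotic.
\end{thm}

\begin{proof}
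Let $(x,y)$ have a dense orbit in $X\times Y$; then $x\in X_{tr}$. By Lemma
\ref{step}, applied to this orbit, the pairs $(\phi_m(x),\phi_m(y))$ are
dense in $M(X\times Y)=M(X)\times M(Y)$. For $g\in M(Y)$ and $n\in\N$
consider the open set
$$
G(g,n)=\{f\in M(X):\rho(T^kf,g)<1/n\ \text{ for some } k\ge n\}.
$$
By \eqref{key} it contains $\phi_m(x)$ whenever $\rho(\phi_m(y),g)<1/n$, so
it is dense. Intersect over all $n$ and over a countable dense set of
$g\in M(Y)$. Since $\omega(f)$ is closed, we find that
$M(Y)\subset\omega(f)$ for a generic $f\in M(X)$.

Choose such an $f$ which also satisfies the conclusions of Lemma \ref{inj}
and Theorem \ref{rec}, and put $C_N=f(\Omega_N)$. These are Cantor sets
because $f$ is injective, and $K=f(\Omega)$ is dense in $X$ and contained in
$X_{tr}$. Property (1) says exactly that $f\in\omega(f)$. Property (2) says
that $h\circ f\in\omega(f)$, which holds because $h\circ f\in M(Y)$.

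Taking $h$ constant in (2) shows that each $C_N$ is uniformly proximal, and
hence that $K$ is proximal. Together with (1), this makes $K$ uniformly
chaotic. Finally, $C_N$ is clopen in every later $C_{N'}$, so (2) applies to
any continuous map $C_N\to Y$ once it is extended by a constant. Thus $C_N$
is a Kronecker set for $Y$.
\end{proof}

\subsection{Some consequences}

Recall that $(X,T)$ is \emph{weakly mixing} if $X\times X$ is transitive,
and \emph{scattering} if its product with every minimal system is
transitive.

\begin{cor}[\cite{AGHSY}]
A TDS without isolated points is densely uniformly chaotic in each of the
following cases:
\begin{enumerate}
\item it is transitive and some point is fixed;
\item it is weakly mixing;
\item it is scattering.
\end{enumerate}
\end{cor}

\begin{proof}
In Theorem \ref{main} take for $Y$, respectively, the fixed point, the whole
space, and any minimal subsystem.
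\end{proof}

The other applications in \cite[Section 3.2]{AGHSY}, including the one to
Devaney chaos, are deduced there from the statement of the criterion and
need no change.

\begin{rem}
Without the subsystem $Y$, Lemma \ref{inj} and Theorem \ref{rec} still give
a dense set $K=\bigcup_N C_N\subset X_{tr}$ with property (1). This is the
partial rigidity of transitive systems, the first assertion of
\cite[Theorem 2.6]{AGHSY}.
\end{rem}

\begin{rem}
The same proofs work when $X$ is a Polish space with a bounded complete
metric, which is the setting of \cite{LLX}. The map $f\mapsto T\circ f$
remains continuous, because $\rho$ induces the compact-open topology.
\end{rem}

\end{document}
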